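\documentclass[preprint,amsmath,amssymb,nofootinbib,prd,aps,11pt]{revtex4-1}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\kh}{\hat{k}}
\newcommand{\qh}{\hat{q}}
\newcommand{\qb}{\bar{q}}
\newcommand{\pt}{\tilde{\phi}}
\newcommand{\st}{\tilde{\sigma}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\rem}{\mathrm{rem}}

\begin{document}

\title{Thermal gluon masses and the continuum limit in the covariant
variational approach to Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the covariant variational approach to $SU(N)$ Yang-Mills theory in Landau
gauge, the electric and magnetic gluon masses at non-zero temperature have so far
been fitted to lattice data. We show that the thermal gap equation contains two
subdivergences, and that they are absent if and only if
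$\langle A_\mu A_\nu\rangle$ keeps its vacuum value. For decoupling solutions with
regular ultraviolet behaviour, this sum rule holds at any coupling and temperature,
and it replaces the fit. At weak coupling we prove that the nonlinear equations
have a solution which is unique in a specified class, is the limit of the cutoff
solutions, and is independent of the four-gluon coupling. Both masses are obtained
in closed form with an error bound. The solution ends at a calculable temperature
at which the electric mass vanishes to leading order.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The thermal ghost and gluon propagators in Landau gauge are the input of many
continuum studies of hot Yang-Mills theory. They have been computed numerically from
Dyson-Schwinger equations \cite{Gruter} and from the functional renormalization
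group \cite{Cyrol}, and at one loop in massive expansions \cite{RSTW,Siringo}. In the
latter, a quantitative description of lattice data requires parameters that are
adjusted at each temperature.

The covariant variational approach of Quandt, Reinhardt and Heffner \cite{QRH} leads
to a particularly simple set of integral equations. Quandt and Reinhardt \cite{QR}
extended it to finite temperature and argued that the three vacuum counterterms
suffice. The resulting equations proved too hard to evaluate. They were therefore
subtracted once more, and two thermal masses were fitted to the lattice. Later work
on the Polyakov loop and the pressure \cite{QR2,QR3} used the zero-temperature kernels.

Behind the numerical difficulty lies a question of principle. A thermal mass shift
changes the gluon propagator by $O(q^{-4})$, and its reinsertion into the loops gives
a temperature-dependent logarithmic divergence. This is familiar from
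$\Phi$-derivable approximations \cite{vHK,BIR}, where it is removed by coupling
counterterms. In QED, Reinosa and Serreau \cite{RS} need two four-photon counterterms
for this purpose. The scheme of Ref.~\cite{QR} has no such terms, so power counting
does not decide whether it has a continuum limit.

We settle this question at weak coupling, and determine the conditions for
finiteness at any coupling. The subdivergences are controlled by a linear flow for a
running mass and a running condensate. The gap equation is finite exactly when the
two growing modes of this flow are absent, which gives two conditions for the two
masses. At weak coupling we construct the solution, without angular approximations
and with all Matsubara frequencies, and compute the masses. We are not aware of an
earlier existence proof or cutoff removal for coupled ghost and gluon equations at
finite temperature.

Several ingredients are known from other contexts. The condensate term in the ghost
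propagator is that of the operator product expansion \cite{LS,CM}. The ratio of mass
to condensate is attracted to a fixed point of the type found by Pendleton and Ross
\cite{PR}, and our integration of the flow follows Levinson \cite{Lev}. Logarithmic
ultraviolet solutions of a ghost-loop truncation were studied in Ref.~\cite{AB}, and
fixed point theorems were applied to Mandelstam's gluon equation in Ref.~\cite{ADJS}.

Section \ref{sec:2} states the equations and our assumptions. In section \ref{sec:3}
we derive the flow at large momenta. Section \ref{sec:4} contains the sum rule, the
construction of the solution and the removal of the cutoff. The screening masses are
computed in section \ref{sec:5}, and section \ref{sec:6} lists what remains open.
The estimates of loop integrals are proved in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
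\section{The variational equations}
\label{sec:2}

\subsection{Ghost and gap equation}

We write $\int_\beta=T\sum_{q_0\in2\pi T\mathbb{Z}}\int d^3q/(2\pi)^3$ and
$\int=\int d^4q/(2\pi)^4$. The external Matsubara momentum is $k$, and
\begin{align*}
p=k-q\,,\qquad \kh=k/|k|\,,\qquad P=1-\kh\otimes\kh\,,\qquad \qb=Pq=-Pp\,.
\end{align*}
The ghost propagator is $G=\eta/k^2$. The gluon propagator $D$ is the inverse, on the
range of $P$, of $\omega=\omega_\perp P^\perp+\omega_\| P^\|$. Here $P^\perp$ is the
spatially transversal projector and $P^\|=P-P^\perp$. In tensor form, and including
counterterms, the equations of Ref.~\cite{QR} read
\begin{align}
\eta(k)^{-1}&=z_c-\lambda\int_\beta \kh\cdot D(q)\kh\;G(p)\,,\nonumber\\
\omega(k)&=P\Big[z_Ak^2+\delta M^2+\lambda_4\,\tau\!\int_\beta D(q)\Big]P
+\lambda\int_\beta\qb\otimes\qb\;G(q)G(p)\,,
\label{bare}
\end{align}
where $\tau A=(\tr A)\,1-A$. The term with $\tau$ is the tadpole and the last term is
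the curvature. The constants $z_c$, $z_A$, $\delta M^2$ do not depend on $T$.

Originally $\lambda=\lambda_4=Ng^2$. Rescaling the two propagators changes these
couplings by different factors, so we treat them as independent positive numbers. We
consider decoupling solutions and normalize the vacuum propagators by
$\eta_0(0)=1$, $\omega_0(0)=m^2$ and $\omega_0(m)=2m^2$. Unless $m$ is shown
explicitly, we set $m=1$.

\subsection{The zero temperature solution}

We use the abbreviations $s_+=\max(1,s)$ and
\begin{align*}
\kappa=\frac{\lambda}{16\pi^2}\,,\qquad r=|k|_+\,,\qquad t=\ln r^2\,,\qquad
\ell=1+\tfrac{19}{12}\kappa t\,,\qquad \rho=T_+\,.
\end{align*}
A dot denotes $\partial_t$. For $|k|\ge1$ we define $Z$ by $\omega_0=1+k^2/Z$, and we
set $Z=1$ for $|k|<1$. The running coupling is $a=\kappa\,\eta_0(r)^2Z$. We call a
vacuum solution \emph{regular} if
\begin{align}
&\eta_0\asymp\ell^{-9/19}\,,\qquad Z\asymp\ell^{-1/19}\,,\qquad\omega_0\asymp r^2/Z\,,
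\nonumber\\
&|(k\partial_k)^j\eta_0|\le C\eta_0\quad(j\le4)\,,\qquad
|(k\partial_k)^j\omega_0|\le C\omega_0\quad(j\le3)\,,\label{V}\\
&\dot\eta_0/\eta_0+\tfrac34a\,,\quad \dot Z/Z+\tfrac1{12}a\;=\;O(a^2+a\,r^{-1/2})
\qquad(|k|\ge1)\,.\nonumber
\end{align}
Here $\asymp$ means that the ratio lies between two positive constants. In appendix
\ref{app:zero} we prove that a regular solution exists for all small $\kappa$, with
constants independent of $\kappa$. At weak coupling we always use such a solution.
For large $\kappa$, eq.~(\ref{V}) is an assumption. It implies $a\asymp\kappa/\ell$
and, by integrating $\dot a/a$,
\begin{align}
\int_0^ta\,dt'=\tfrac{12}{19}\ln\ell+O(1)\,.
\label{inta}
\end{align}

\subsection{Thermal corrections}

The unknown is the pair $x=(u,\Pi)$ defined by $G=G_0/(1+u)$ and
$\omega=\omega_0P+\Pi$. Let $\delta G=G-G_0$, $\delta D=D-D_0$ and
$\SSS=\int_\beta-\int$. Subtracting the vacuum equations from eq.~(\ref{bare})
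eliminates all counterterms,
\begin{align}
u&=-\lambda\eta_0(k)\;\kh\cdot\Big\{\SSS[D_0(q)G_0(p)]
+\int_\beta\big[\delta D(q)G(p)+D_0(q)\delta G(p)\big]\Big\}\kh\,,
\label{ghost}\\
\Pi&=\lambda_4P(\tau\Phi)P+\Pi^\src
+\lambda\int_\beta\qb\otimes\qb\;\delta G(q)\big[G(p)+G_0(p)\big]\,,
\label{gap}\\
\Phi&=\SSS[D_0]+\int_\beta\delta D\,,\qquad\qquad
\Pi^\src=\lambda\,\SSS\big[\qb\otimes\qb\;G_0(q)G_0(p)\big]\,.\nonumber
\end{align}
We used the symmetry $q\leftrightarrow p$ of the curvature. This is the first of the
two renormalized systems in section IV\,C of Ref.~\cite{QR}.

The operation $\SSS$ acts on vacuum integrands only. We define it with a smooth
cutoff, which can be removed by appendix \ref{app:sums}. The integrals over
$\delta G$ and $\delta D$ in eq.~(\ref{gap}) are logarithmically divergent by power
counting. In the \emph{cutoff system}, we set $\delta G=\delta D=0$ at momenta above
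$\Lambda$ and impose the equations for $|k|\le\Lambda$. In the \emph{continuum
system}, $x$ is defined for all $k$, and the right-hand sides, truncated in the same
way, must converge to $x$ as $\Lambda\to\infty$.

We measure thermal corrections by
\begin{align}
|x|=r^2|u(k)|+Z\,|\Pi(k)|\,,\qquad\qquad \|x\|_\nu=\sup_k\,\ell^\nu|x|\,.
\end{align}
An $O(3)$-covariant $x$ is \emph{admissible} if $1+u\ge c$ and
$\omega_{\perp,\|}\ge c\,\omega_0$ for some $c>0$, and $\|x\|_\nu<\infty$ for some
real $\nu$. The propagators are then positive and of decoupling type, and their
relative thermal corrections fall like $k^{-2}$ up to an arbitrary power of $\ln k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The gap equation at large momenta}
\label{sec:3}

\subsection{Running mass and running condensate}

The potentially divergent part of eq.~(\ref{gap}) is a constant matrix between two
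projectors. Calling it $\sigma(0)$, we have
\begin{align}
\Pi=P\sigma(0)P+\Pi^\src+\lambda\int_\beta\qb\otimes\qb\;\delta G(q)
\big[G(p)+G_0(p)-2\theta(|q|-1)G_0(q)\big]\,.
\label{sub}
\end{align}
Eqs.~(\ref{ghost}) and (\ref{sub}), with an arbitrary $O(3)$-invariant matrix
$\sigma(0)$, form the \emph{subtracted system}. Its integrals converge absolutely for
admissible $x$. The two independent entries of $\sigma(0)$ play the role of the two
masses fitted in Ref.~\cite{QR}.

We now introduce a running condensate and a running mass,
\begin{align}
\phi(t)=\SSS[D_0]+\int_{\beta,\,|q|<r}\delta D\,,\qquad
\sigma(t)=\sigma(0)-2\lambda\int_{\beta,\,1<|q|<r}q\otimes q\;G_0\,\delta G\,.
\label{run}
\end{align}
Comparison of eqs.~(\ref{gap}) and (\ref{sub}) shows that the original gap equation
is the subtracted one together with the condition
\begin{align}
\sigma(t)-\lambda_4\,\tau\phi(t)\quad
\begin{cases}
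=0\ \text{ at }t_\Lambda=\ln\Lambda^2 & \text{(cutoff system)},\\
\to0\ \text{ as }t\to\infty & \text{(continuum system)}.
\end{cases}
\label{UV}
\end{align}

Let $y=(\pt,\st)=(\lambda\eta_0(r)^2\phi,\,Z\sigma)$,
$\|y\|_\nu=\sup_t\ell^\nu|y|$ and $\theta_k=\theta(|k|-1)$. The subtracted system can
be rearranged, without approximation, into
\begin{align}
x=\LL y+x^\src+x^\rem[x]\,,\qquad
\LL y=\big(-\theta_k\,\kh\cdot\pt\,\kh/k^2,\;P\st P/Z\big)\,,
\label{normal}
\end{align}
where $\Pi^\src$ was given above and
\begin{align*}
u^\src&=-\lambda\eta_0(k)\,\SSS\big[\kh\cdot D_0(q)\kh\,
\big(G_0(p)-\theta_kG_0(k)\big)\big]\,,\\
u^\rem&=-\lambda\eta_0(k)\int_\beta\kh\cdot\Big\{\delta D(q)
\big[G(p)-\theta_k\theta(r-|q|)G_0(k)\big]+D_0(q)\delta G(p)\Big\}\kh\,,\\
\Pi^\rem&=\lambda\int_\beta\qb\otimes\qb\;\delta G(q)
\big[G(p)+G_0(p)-2\theta(|q|-r)G_0(q)\big]\,.
\end{align*}
These terms contain no logarithmic integration range. In appendices \ref{app:sums}
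and \ref{app:rem} we show that $|\SSS[D_0]|\le CT^2$ and
\begin{align}
|x^\src|&\le C\kappa T^2\min\big(1,\sqrt{\rho/r}\,\big)\,,\label{E1}\\
|x^\rem[x]-x^\rem[x']|&\le C\,a\,(1+\rho\,r^{-1/2})\,\ell^{-\nu}\,\|x-x'\|_\nu\,.
\label{E2}
\end{align}
Note that $x^\rem[0]=0$. For $\kappa\le1$, the constant in eq.~(\ref{E1}) depends
only on those in eq.~(\ref{V}). The constant in eq.~(\ref{E2}) depends in addition
on $c$, $\nu$ and a bound for $\|x\|_\nu$ and $\|x'\|_\nu$.

\subsection{The flow equation}

The derivative of a Matsubara integral over a ball is
\begin{align}
\partial_t\int_{\beta,\,|q|<r}f=\frac{r^4}{16\pi^2}\langle f\rangle_\beta\,,\qquad
\langle f\rangle_\beta=\frac{4T}{r^2}\sum_{|q_0|<r}\sqrt{r^2-q_0^2}\;
\langle f\rangle_{S^2}\,,
\label{shell}
\end{align}
where $f$ is taken at $|q|=r$ and averaged over spatial directions. This is a Riemann
sum, with mesh $2\pi T/r$, for the average $\langle f\rangle$ over $S^3$. If $f$ is a
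polynomial in $\qh$, the summand has bounded variation, so that
$\langle f\rangle_\beta=\langle f\rangle+O(T/r)$. In particular,
$|\langle f\rangle_\beta|\le(1+CT/r)\sup|f|$ for any $f$. Differentiating
eq.~(\ref{run}) gives
\begin{align}
\partial_t\pt&=2\frac{\dot\eta_0}{\eta_0}\,\pt-a\langle Z\Pi\rangle_\beta
+a\big\langle Z\Pi+r^4\delta D/Z\big\rangle_\beta\,,\nonumber\\
\partial_t\st&=\frac{\dot Z}{Z}\,\st+2a\langle\qh\otimes\qh\;r^2u\rangle_\beta
-2a\big\langle\qh\otimes\qh\;r^2(u+\delta G/G_0)\big\rangle_\beta\,.
\label{exact}
\end{align}
For admissible $x$ we have $u=O(1/r)$ and $Z\omega_{\perp,\|}/r^2=1+O(1/r)$. The
expression in the last average of each line therefore vanishes at $x=0$ and has
Lipschitz constant $C/r$ with respect to $|x|$.

In the first terms of eq.~(\ref{exact}) we use eq.~(\ref{V}). In the second terms we
insert eq.~(\ref{normal}) and replace $\langle\cdot\rangle_\beta$ by
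$\langle\cdot\rangle$ in the contribution of $\LL y$. This yields
\begin{align}
\partial_t\pt&=-a\Big[\tfrac32\,\pt+\big\langle P(q)\,\st\,P(q)\big\rangle\Big]+\RR_1\,,
\nonumber\\
\partial_t\st&=-a\Big[\tfrac1{12}\,\st
+2\big\langle\qh\otimes\qh\;(\qh\cdot\pt\,\qh)\big\rangle\Big]+\RR_2\,.
\label{flow}
\end{align}
The remainder $\RR[x,y]$ collects all other terms, and we regard it as a functional
of independent arguments $x$ and $y$. Its Lipschitz constant is bounded by $Ca$
times the sum of
\begin{align*}
a+r^{-1/2}\,,\qquad T/r\,,\qquad (1+T/r)\,a\,(1+\rho\,r^{-1/2})\,,\qquad 1/r\,.
\end{align*}
These come from eq.~(\ref{V}), the Riemann sum, $x^\rem$ and the last terms of
eq.~(\ref{exact}), respectively. Hence
\begin{align}
|\RR[x,y]-\RR[x',y']|&\le C\,a\,(a+\rho\,r^{-1/2})\,\ell^{-\nu}
\big(\|x-x'\|_\nu+\|y-y'\|_\nu\big)\,,\nonumber\\
|\RR[0,0]|&\le C\,a\,\rho\,r^{-1/2}\,\kappa T^2\,,
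\label{E3}
\end{align}
where the first constant also depends on a bound for $\kappa T^2$. The second line
follows from eq.~(\ref{E1}).

\subsection{Ultraviolet exponents}

An $O(3)$-invariant matrix is the sum of a multiple of the identity ($J=0$) and a
traceless part ($J=2$). On these, $\tau$ acts as $\tau_0=3$ and $\tau_2=-1$. With
$\langle\qh_\mu\qh_\nu\rangle=\delta_{\mu\nu}/4$ and
$\langle\qh_\mu\qh_\nu\qh_\alpha\qh_\gamma\rangle=(\delta_{\mu\nu}\delta_{\alpha\gamma}
+\delta_{\mu\alpha}\delta_{\nu\gamma}+\delta_{\mu\gamma}\delta_{\nu\alpha})/24$,
eq.~(\ref{flow}) becomes
\begin{align}
\dot y_J=-a\,M_J\,y_J+\RR_J\,,\qquad
M_0=\begin{pmatrix}3/2&3/4\\1/2&1/12\end{pmatrix},\qquad
M_2=\begin{pmatrix}3/2&7/12\\1/6&1/12\end{pmatrix}.
\label{flow2}
\end{align}
The eigenvalues are $\frac{19}{12}\nu_J^\pm$ and the eigenvectors are
$(1,\xi_J^\pm)$, with
\begin{align}
\nu_0^\pm&=\frac{19\pm\sqrt{505}}{38}\,,&\xi_0^\pm&=\frac{-17\pm\sqrt{505}}{18}\,,
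\nonumber\\
\nu_2^\pm&=\frac{19\pm\sqrt{345}}{38}\,,&\xi_2^\pm&=\frac{-17\pm\sqrt{345}}{14}\,.
\label{expo}
\end{align}
We expand $y_J=\sum_\pm y_J^\pm\,(1,\xi_J^\pm)$. By eq.~(\ref{inta}), the homogeneous
solutions are
\begin{align}
E_J^\pm(t)=\exp\Big(-\tfrac{19}{12}\nu_J^\pm\int_0^ta\,dt'\Big)
\asymp\ell^{-\nu_J^\pm}\,.
\end{align}
Since $\phi\asymp\ell^{18/19}\pt/\lambda$, the relevant ordering is
\begin{align}
\nu_0^-\approx-0.091\;<\;\nu_2^-\approx0.011\;<\;\tfrac{18}{19}\;<\;
\nu_2^+\approx0.989\;<\;\nu_0^+\approx1.091\,.
\label{order}
\end{align}
In each channel, the condensate grows in one mode and decays in the other.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Renormalization}
\label{sec:4}

\subsection{A sum rule at arbitrary coupling}
\label{sec:4a}

Fix any $\kappa$ and $T$, assume eq.~(\ref{V}), and let $x$ be an admissible solution
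of the subtracted system. By eq.~(\ref{run}), $y$ grows at most like a power of
$\ell$. Suppose that $|x|$ and $|y|$ are $O(\ell^{-\nu})$, where $\nu$ is lowered
slightly if $\nu+1$ equals one of the $\nu_J^\pm$. Eqs.~(\ref{E1}), (\ref{E2}) and
(\ref{E3}) give $|x-\LL y|=O(\ell^{-\nu-1})$ and $\RR=O(\ell^{-\nu-2})$. We integrate
$\partial_t(y_J^\pm/E_J^\pm)=\RR_J^\pm/E_J^\pm$ from infinity if $\nu_J^\pm<\nu+1$,
and from zero otherwise. The result is
\begin{align}
y_J^\pm=C_J^\pm E_J^\pm+O(\ell^{-\nu-1})\,.
\label{asym}
\end{align}
Thus $\nu$ may be replaced by $\min(\nu+1,\nu_0^-)$, and after finitely many steps
eq.~(\ref{asym}) holds with $\nu=\nu_0^-$. The error is then $O(\ell^{-0.9})$, so both
amplitudes $C_J^-$ are well defined.

If $C_J^-\ne0$ in one channel, then
\begin{align}
|\phi_J|\asymp\ell^{\,18/19-\nu_J^-}\to\infty\,,\qquad\qquad
\sigma_J/\phi_J=O(\ell^{-17/19})\,.
\label{div}
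\end{align}
The tadpole diverges, the curvature cannot compensate it, and eq.~(\ref{UV}) fails.

If $C_0^-=C_2^-=0$, we may use eq.~(\ref{asym}) with $\nu=0.9$ and find
$|x|,|y|=O(\ell^{-\nu_2^+})$. One more step gives $y_J^-=O(\ell^{-1-\nu_2^+})$. By
eq.~(\ref{order}), both $\phi$ and $\sigma$ tend to zero, and eq.~(\ref{UV}) holds.

We have shown that, for an admissible solution of the subtracted system, the following
statements are equivalent:

\smallskip\noindent
\textbf{(i)} It solves the continuum system, i.e.~the equations with the
zero-temperature counterterms.

\smallskip\noindent
\textbf{(ii)} It obeys the sum rule
\begin{align}
\Phi_{\mu\nu}=\int_\beta D_{\mu\nu}-\int (D_0)_{\mu\nu}=0\,.
\label{sumrule}
\end{align}

\noindent
\textbf{(iii)} For $J=0,2$ and $t\to\infty$ it obeys
\begin{align}
Z\sigma_J-\xi_J^+\,\lambda\eta_0^2\,\phi_J=O(\ell^{-1-\nu_2^+})\,.
\label{local}
\end{align}

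This equivalence is our first main result. Eq.~(\ref{sumrule}) supplies two equations
for the two entries of $\sigma(0)$. Together with eqs.~(\ref{ghost}) and (\ref{sub}),
it forms a closed system which contains neither a fit parameter nor $\lambda_4$. In
the notation of Ref.~\cite{QR} it reads $M_\perp^2(\beta)=M_0^2$ and
$\Delta M_\|^2(\beta)=0$.

The slowest allowed mode of $\phi$ decays only like $\ell^{-0.041}$, so a direct
numerical evaluation of the tadpole is impractical. Eq.~(\ref{local}) holds up to
$\ell^{-1.99}$ and is the natural form to impose at a finite scale.

\subsection{Construction of the solution at weak coupling}
\label{sec:4b}

Fix a small $\delta>0$ and let $\kappa T^2\le1/\delta$. This range includes
temperatures at which the thermal mass shift is as large as the vacuum mass. The
small parameter is
\begin{align*}
\varepsilon=\kappa\rho=O(\sqrt\kappa)\,.
\end{align*}
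We look for solutions in the class
\begin{align}
\CC_\delta:\qquad 1+u\ge\tfrac\delta2\,,\qquad
\omega_{\perp,\|}\ge\tfrac\delta2\,\omega_0\,,\qquad\|x\|_{-1/2}\le\delta^{-2}\,,
\end{align}
which allows for the growth of all four modes. From now on constants may depend on
$\delta$, but not on $\kappa$, $T$ or $\Lambda$.

For the moment we compute $G$ and $D$ from $\max(1+u,\delta/2)$ and
$\max(\omega_{\perp,\|},\delta\omega_0/2)$. This \emph{clipping} changes nothing in
$\CC_\delta$. It is Lipschitz continuous and, for $\|x\|_{-1/2}\le\delta^{-2}$, acts
only at bounded $r$. Eqs.~(\ref{E2}) and (\ref{E3}) therefore hold on this whole
ball. We remove the clipping in section \ref{sec:5b}.

Consider first the linear equation (\ref{flow2}) with given $\RR$ and $\pt(0)$. In
the cutoff system, eq.~(\ref{UV}) requires $\st_J=b_J\pt_J$ at $t_\Lambda$, where
$b_J=\lambda_4\tau_JZ/(\lambda\eta_0^2)$ and $|b_J|\to\infty$ as $\Lambda\to\infty$.
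Allowing for a mismatch $d_J$, which we need below, this condition is
\begin{align}
y_J^-+\zeta_J\,y_J^+=d_J\quad\text{at }t_\Lambda\,,\qquad\qquad
\zeta_J=\frac{b_J-\xi_J^+}{b_J-\xi_J^-}\to1\,.
\label{bc}
\end{align}
Omitting the index $J$, we write the solution as
\begin{align*}
y^+(t)&=E^+(t)\,y^+(0)+\int_0^t\frac{E^+(t)}{E^+(t')}\,\RR^+(t')\,dt'\,,\\
y^-(t)&=\frac{E^-(t)}{E^-(t_\Lambda)}\,y^-(t_\Lambda)
-\int_t^{t_\Lambda}\frac{E^-(t)}{E^-(t')}\,\RR^-(t')\,dt'\,.
\end{align*}
For $\nu_2^-\le\mu\le\nu_2^+$, all kernels are bounded by $C(\ell(t')/\ell(t))^\mu$.
The two boundary values follow from eq.~(\ref{bc}) and $y^+(0)+y^-(0)=\pt(0)$. The
determinant of these two equations is $1-\zeta E^+(t_\Lambda)/E^-(t_\Lambda)$, which
tends to one. For $\Lambda$ above some $\Lambda_0(\lambda,\lambda_4)$ we thus have
\begin{align}
\|y\|_\mu\le C\Big(|\pt(0)|+|d|\,\ell_\Lambda^{\,\mu}+\int\ell^{\,\mu}|\RR|\,dt\Big)\,,
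\qquad \ell_\Lambda=\ell(t_\Lambda)\,.
\label{lin}
\end{align}
In the continuum system we impose $C_J^-=0$ instead. This means $t_\Lambda=\infty$
and no boundary term in $y^-$, and eq.~(\ref{lin}) holds with $d=0$.

We now define a map $(x,y)\mapsto(x^*,y^*)$. The function $y^*$ solves the linear
problem with remainder $\RR[x,y]$, with $d=0$, and with
\begin{align}
\pt^*(0)=\lambda\eta_0(1)^2\Big(\SSS[D_0]+\int_{\beta,\,|q|<1}\delta D\Big)\,.
\label{init}
\end{align}
Then we set $x^*=\LL y^*+x^\src+x^\rem[x]$. At a fixed point eq.~(\ref{normal}) holds,
so eq.~(\ref{flow2}) is the exact flow (\ref{exact}), which integrates to
eq.~(\ref{run}). Fixed points therefore solve the clipped cutoff or continuum system.
Conversely, every solution in $\CC_\delta$ gives a fixed point. In the continuum case
this uses section \ref{sec:4a}.

Take $-\frac12\le\nu\le\nu_2^+$ and $\mu=\max(\nu,\nu_2^-)$. Since $\mu-\nu<0.52$,
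\begin{align*}
\int_0^\infty\ell^{\,\mu-\nu}\,a\,(a+\rho\,r^{-1/2})\,dt\le C\varepsilon\,.
\end{align*}
The Lipschitz constants of eq.~(\ref{init}) and of $x^\rem$ are also
$O(\varepsilon)$, by eqs.~(\ref{shell}) and (\ref{E2}). From eqs.~(\ref{E3}) and
(\ref{lin}), the map thus has Lipschitz constant $C\varepsilon$ in the norm
$\|x\|_\nu+\|y\|_\nu$, as long as $\|x\|_\nu\le\delta^{-2}$.

The image of the origin has norm at most $C_0\kappa T^2$, where $C_0$ is independent
of $\delta$ once $\varepsilon\le1$. Choose $\delta\le1/(2C_0)$, and then $\kappa$ so
small that $C\varepsilon\le\frac12$. Banach's theorem with $\nu=\nu_2^+$ gives a fixed
point with
\begin{align}
\|x\|_{\nu_2^+}+\|y\|_{\nu_2^+}\le2C_0\,\kappa T^2\,.
\label{size}
\end{align}
The Lipschitz bound with $\nu=-\frac12$ shows that there is no other fixed point with
$\|x\|_{-1/2}\le\delta^{-2}$.

If instead all four modes are integrated upwards from $t=0$, the same contraction
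works with $\nu=-\frac12$. For small $\kappa T^2$ it gives a solution of the
subtracted system in $\CC_\delta$ for every small $\sigma(0)$. By uniqueness, all
members of this two-parameter family but one have the divergence (\ref{div}). Cutoff
independence of the subtracted equations, which was tested in Ref.~\cite{QR}, hence
does not imply that the vacuum counterterms suffice.

\subsection{Cutoff independence}

Let $x$ and $x_\Lambda$ be the continuum and the cutoff fixed point. The restriction
of $x$ to $|k|\le\Lambda$ fails to solve the cutoff problem for two reasons. Its
remainders contain the tail $x\,\theta(|k|-\Lambda)$, whose norm
$\|\cdot\|_{\nu_2^-}$ is at most $C\kappa T^2\ell_\Lambda^{\,\nu_2^--\nu_2^+}$ by
eq.~(\ref{size}). It also has a mismatch $|d|\le C\kappa T^2\ell_\Lambda^{-\nu_2^+}$
in eq.~(\ref{bc}). Eq.~(\ref{lin}) and the contraction property, with
$\mu=\nu=\nu_2^-$, then give
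\begin{align}
\|x_\Lambda-x\|_{\nu_2^-}\le C\,\kappa T^2\,
\Big(1+\tfrac{19}{12}\,\kappa\ln\Lambda^2\Big)^{-\sqrt{345}/19}
\label{conv}
\end{align}
on $|k|\le\Lambda$. The limit exists without any quartic counterterm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
\label{sec:5}

\subsection{Screening masses}

The electric and magnetic masses $m_E^2$ and $m_M^2$ are the limits of $\omega_\|$
and $\omega_\perp$ at $k_0=0$, $\mathbf{k}\to0$.\footnote{The limits exist because
$qG(q)$ is locally square integrable, so that the convolution in the curvature is
continuous.} For the continuum fixed point, eqs.~(\ref{E2}), (\ref{E3}) and
(\ref{size}) show that $y_J^-(0)$ and $|x^\rem|$ are $O(\varepsilon\kappa T^2)$. The
same holds for the contribution of $\delta D$ to eq.~(\ref{init}). Hence
\begin{align}
\Pi(k)=\lambda\sum_{J=0,2}\xi_J^+\,P\,\SSS[D_0]_J\,P+\Pi^\src(k)
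+O(\varepsilon\kappa T^2)\,,\qquad|k|\le1\,.
\label{lowk}
\end{align}
By appendix \ref{app:sums}, we may use free propagators in $\SSS[D_0]$ and in
$\Pi^\src(\mathbf{k}\to0)$ within the same error.

From $\SSS[1/q^2]=T^2/12$ and an integration by parts in $q_j$, we get
$\SSS[q_iq_j/q^4]=\delta_{ij}T^2/24$ and hence $\SSS[q_0^2/q^4]=-T^2/24$. These give
$\Pi^\src$. The matrix $\SSS[P(q)/(q^2+m^2)]$ has trace $3I_1$ and $00$-component
$I_2$, where
\begin{align*}
I_1&=\SSS\Big[\frac1{q^2+m^2}\Big]
=\int_0^\infty\frac{s^2ds}{2\pi^2}\,\frac{n(e_s)}{e_s}\,,\\
I_2&=\SSS\Big[\frac{\mathbf{q}^2}{q^2(q^2+m^2)}\Big]
=\int_0^\infty\frac{s^4ds}{2\pi^2m^2}\Big[\frac{n(s)}{s}-\frac{n(e_s)}{e_s}\Big]\,,
\end{align*}
with $e_s=\sqrt{s^2+m^2}$ and $n(s)=1/(e^{s/T}-1)$. Its $J=0$ part is $\frac34I_1$,
and its $J=2$ part is
$(I_2-\frac34I_1)\,\mathrm{diag}(1,-\frac13,-\frac13,-\frac13)$. We arrive at
\begin{align}
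m_E^2&=m^2+\lambda\bigg[-\frac{T^2}{24}+\frac{\sqrt{505}-17}{24}\,I_1
+\frac{\sqrt{345}-17}{14}\Big(I_2-\frac34I_1\Big)\bigg]\,,\nonumber\\[1mm]
m_M^2&=m^2+\lambda\bigg[+\frac{T^2}{24}+\frac{\sqrt{505}-17}{24}\,I_1
-\frac{\sqrt{345}-17}{42}\Big(I_2-\frac34I_1\Big)\bigg]\,,
\label{masses}
\end{align}
each with an error of at most $C\lambda^2T^2(1+T/m)$.

\subsection{The limiting temperature}
\label{sec:5b}

For $T\ge m$ we have $I_1=T^2/12+O(mT)$ and $I_2=T^2/8+O(mT)$. Throughout the range
$\kappa T^2\le m^2/\delta$, eq.~(\ref{masses}) therefore gives
\begin{align}
m_E^2&=m^2-c_E\lambda T^2+O(\sqrt\kappa\,m^2)\,,&
c_E&=\frac1{24}-\frac{\xi_0^++\xi_2^+}{16}\approx0.01564\,,\nonumber\\
m_M^2&=m^2+c_M\lambda T^2+O(\sqrt\kappa\,m^2)\,,&
c_M&=\frac1{24}+\frac{3\xi_0^+-\xi_2^+}{48}\approx0.05832\,.
\label{highT}
\end{align}
To leading order the electric mass vanishes at
\begin{align}
T_*=\frac{m}{\sqrt{c_E\lambda}}\approx\frac{8.0\,m}{\sqrt\lambda}\,.
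\end{align}

It remains to decide when the clipping is inactive. We return to $m=1$. In the ghost
equation (\ref{ghost}), the $\SSS$-term is $O(T)$ by appendix \ref{app:sums}. The
integrand of the other term is at most $Cs^{-2}s_+^{-4}$ with $s=\min(|q|,|p|)$, so
its integral is $O(\rho)$. Thus $|u|\le C\varepsilon$, and the ghost is never clipped.

For the gluon, eq.~(\ref{size}) gives $|\Pi|\le\frac12\omega_0$ unless
$r^2\le C\kappa T^2$. In the latter region $|k|$ is bounded and smaller than
$2\pi T$, so that $k_0=0$. There, $\sigma(t)=\sigma(0)+O(\varepsilon)$ by
eq.~(\ref{flow2}), and $\Pi^\src$ differs from its limit at $\mathbf{k}=0$ by
$O(\kappa T\ln T)$ by appendix \ref{app:sums}. As $\kappa\to0$ we thus have,
uniformly in this region,
\begin{align*}
\omega_\|=k^2+1-T^2/T_*^2+o(1)\,,\qquad
\omega_\perp=k^2+1+c_M\lambda T^2+o(1)\,,\qquad\omega_0=k^2+1+o(1)\,.
\end{align*}
For $T^2\le(1-\delta)T_*^2$, the fixed point lies in $\CC_\delta$ with a margin. By
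eq.~(\ref{conv}), so does $x_\Lambda$ for large $\Lambda$. For
$T^2\ge(1+\delta)T_*^2$, the only fixed point has $\omega_\|<0$ at small momenta.

This completes the proof of our second main result. For every sufficiently small
$\delta>0$ there is a $\kappa_0>0$ such that, for $0<\kappa\le\kappa_0$ and any
$\lambda_4>0$:

\smallskip\noindent
\textbf{(a)} If $T^2\le(1-\delta)T_*^2$, the continuum system has exactly one solution
in $\CC_\delta$. It does not depend on $\lambda_4$, and its masses are given by
eq.~(\ref{masses}).

\smallskip\noindent
\textbf{(b)} In the same range and for large $\Lambda$, the cutoff system has exactly
one solution in $\CC_\delta$. It converges to the continuum solution as in
eq.~(\ref{conv}).

\smallskip\noindent
\textbf{(c)} If $(1+\delta)T_*^2\le T^2\le m^2/(\kappa\delta)$, the continuum system
has no solution in $\CC_\delta$.

\subsection{Comparison with earlier results}

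For $T\ll m$, eq.~(\ref{masses}) reduces to $m_{E,M}^2=m^2\mp\lambda T^2/24$. This
agrees with the leading low-temperature terms of the one-loop Curci-Ferrari
calculation, eqs.~(31) and (35) of Ref.~\cite{RSTW}, as it should, since these terms
come from the massless ghosts.

The other terms in eq.~(\ref{masses}) are of first order in $\lambda$, but they are
not the one-loop result. A single iteration of eq.~(\ref{gap}) with
$\lambda_4=\lambda$ would have $(\tau_0,\tau_2)=(3,-1)$ in place of
$(\xi_0^+,\xi_2^+)\approx(0.304,0.112)$. It would give
$m_E^2\approx m^2+\lambda T^2/12$ for $T\gg m$, where the thermal shift has the
opposite sign to eq.~(\ref{highT}). The reason is that all powers of
$\kappa\ln\Lambda$ contribute before the cutoff is removed.

On the lattice, the magnetic mass rises monotonically, while the electric mass falls
to a minimum near the phase transition and then rises (see the survey in
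Ref.~\cite{RSTW}). Eq.~(\ref{highT}) has the trends of the low-temperature phase, but
not the later rise. At weak coupling, the Gaussian equations thus do not produce Debye
screening. They lack the loop with two three-gluon vertices and an $A_0$ background,
and we do not identify $T_*$ with the deconfinement temperature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and conclusions}
\label{sec:6}

The zero-temperature counterterms make the thermal variational equations finite
exactly when the sum rule (\ref{sumrule}) holds. This condition takes the place of
the two mass parameters that were previously taken from the lattice. At weak coupling
we have constructed the solution, removed the cutoff, computed both screening masses
and located the temperature at which the solution ends.

These are statements about the Gaussian truncation (\ref{bare}), and not about full
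Yang-Mills theory. We have not estimated $\kappa_0$, and we do not prove existence at
the couplings that fit the lattice. There the sum rule applies to any admissible
solution over a regular vacuum, and eq.~(\ref{local}) can serve as the boundary
condition in a numerical study. We have also not shown that the solution minimizes
the free action. This needs separate study, because the tadpole is attractive in the
traceless channel.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Explicit calculations}

\subsection{Existence of the zero temperature solution}
\label{app:zero}

Here we drop the index $0$ and let $t=\ln k^2$ run over all real numbers, with
$\ell=1$ for $t<0$. Write $\omega=1+k^2w$ and $z=k^2/\omega=1/(w+e^{-t})$. In both
loops we subtract the Taylor expansion of $G(p)$ in $k$ for $|q|>|k|$, using
\begin{align*}
\big\langle\kh\cdot P(q)\kh\big\rangle=\frac34\,,\qquad\qquad
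\Big\langle\qb^{\,2}\,\tfrac12(k\cdot\partial)^2G(q)\Big\rangle
=\frac{k^2}{4q^2}\,(\ddot\eta-\eta)\,.
\end{align*}
The renormalized vacuum equations become $\eta^{-1}=F$, where
\begin{align}
F&=1+\tfrac34\kappa\int_{-\infty}^t\eta z\,dt'-\kappa B_1(t)\,,\qquad
w=1+\tfrac1{12}\kappa\int_0^t\eta(\eta-\ddot\eta)\,dt'+\kappa\big[B_2(t)-B_2(0)\big]\,,
\label{vac}\\
\kappa B_1&=\lambda\int\kh\cdot D(q)\kh\,\big[G(p)-\theta(|q|-|k|)G(q)\big]\,,
\nonumber\\
\kappa B_2&=\frac{\lambda}{3k^2}\int\qb^{\,2}G(q)\Big[G(p)-G(q)-\theta(|q|-|k|)
\big(\tfrac12(k\cdot\partial)^2-k\cdot\partial\big)G(q)\Big]\,.\nonumber
\end{align}
The form $B_1$ is bilinear in $(\eta,z)$, and $B_2$ in $(\eta,\eta)$. Rescaling $q$
by $|k|$ shows that $\partial_t$ acts on them by the product rule. By Taylor's
theorem, $B_1$ is bounded in terms of $z$ and derivatives of $\eta$ up to first
order, and $B_2$ in terms of derivatives of $\eta$ up to third order. In these bounds
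the scale $t'$ has weight at most $Ce^{-|t-t'|/2}$.

Let $\bar\eta=\ell^{-9/19}$ and $\bar w=\ell^{1/19}$. For $t>0$ they obey
$\partial_t\bar w=\kappa\bar\eta^2/12$ and
$\partial_t\bar\eta^{-2}=3\kappa/(2\bar w)$. Let $\mathcal{K}$ be the set of functions
with Lipschitz continuous fifth derivative and
\begin{align*}
\tfrac12\bar\eta\le\eta\le2\bar\eta\,,\qquad\qquad
|\partial_t^j\eta|\le K\kappa\,\bar\eta/\ell\quad(1\le j\le6)\,.
\end{align*}
We take $K$ large and $K^2\kappa\le1$, so that the constants below are independent of
$K$. For $\eta\in\mathcal{K}$, define $w$, $z$ and $F$ by eq.~(\ref{vac}), and set
\begin{align*}
\eta_*^{-2}=1+2\int_{-\infty}^t\dot F/\eta\;dt'\,.
\end{align*}
We show that $\eta_*\in\mathcal{K}$.

First, $|\partial_t^jw|\le C\kappa\bar\eta^2$ for $1\le j\le3$. An integration by
parts in the term $\eta\ddot\eta$ gives $w=w_1+O(\kappa)$ for $t\ge0$, with
$w_1=1+\frac\kappa{12}\int_0^t\eta^2dt'$. Consequently
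$|\partial_t^jz|\le C\min(e^t,1/\bar w)$ for $j\le3$, and
$|\dot z|\le C(\kappa/\ell+e^{-t})/\bar w$ for $t\ge0$. The product rule then bounds
$|\dot B_1|$ by $C(K\kappa/\ell+e^{-t/4})\bar\eta/\bar w$ for $t\ge0$, and by
$Ce^{t/4}$ for $t<0$. Hence
\begin{align*}
\eta_*^{-2}=1+O(\kappa)+\frac{3\kappa}2\int_0^{\max(t,0)}
\frac{1+O(\sqrt\kappa/\bar w)}{w_1}\,dt'\,.
\end{align*}
From $(\bar w+3)/4\le w_1\le4\bar w-3$ we obtain
\begin{align*}
\frac1{4\bar w}\Big(1+\frac3{4\bar w}\Big)\le\frac1{w_1}
\le\frac4{\bar w}\Big(1-\frac3{4\bar w}\Big)\,.
\end{align*}
For small $\kappa$, the brackets absorb the error in the integrand. The last term of
$\eta_*^{-2}$ thus lies between $\frac14(\bar\eta^{-2}-1)$ and $4(\bar\eta^{-2}-1)$,
which implies $\frac12\bar\eta\le\eta_*\le2\bar\eta$.

For the derivatives we use the form $F=1-\lambda\int\kh\cdot D(q)\kh\,[G(p)-G(q)]$.
Up to three $t$-derivatives may be taken at fixed $q$, where they act on $G(p)$ only.
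The integrals converge at large $q$, and also at $p=0$ because
$\kh\cdot P(q)\kh\le p^2/k^2$. Three more derivatives are taken by the product rule.
This uses six derivatives of $\eta$ and three of $z$, and gives
$|\partial_t^jF|\le C\kappa\bar\eta/\bar w$ for $1\le j\le6$. It follows that
$|\partial_t^j\eta_*|\le C\kappa\bar\eta/\ell$, and we choose $K\ge C$.

The set $\mathcal{K}$ is convex and non-empty, since it contains a smoothed
$\bar\eta$. It is compact for locally uniform convergence of five derivatives, and
$\eta\mapsto\eta_*$ is continuous by dominated convergence. The Schauder-Tychonoff
theorem gives a fixed point. There $\partial_t\eta^{-1}=\dot F$, and both $\eta^{-1}$
and $F$ tend to one at $t=-\infty$, so $\eta^{-1}=F$.

The first two lines of eq.~(\ref{V}) follow from the bounds above, with $Z=1/w$. The
third follows by differentiating eq.~(\ref{vac}), since $\eta\ddot\eta$ and
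$\dot B_2$ are $O(\kappa\bar\eta^2/\ell)$. We also note that, for $j\le3$,
\begin{align}
|\partial_t^j(\eta-1)|+r^{-2}\,|\partial_t^j(\omega-1-k^2)|\le C\kappa\ln(2+|k|)\,.
\label{free}
\end{align}

\subsection{Matsubara sums of vacuum integrands}
\label{app:sums}

Let $f$ be supported in a ball of radius $O(s)$, with $|\partial^jf|\le As^{-j}$ for
$j\le3$. For $s\ge T$, Poisson summation and three integrations by parts in $q_0$
give $|\SSS f|\le CAT^3s$. For $s\le T$, the sum and the integral are separately at
most $CATs^3$. Thus
\begin{align}
|\SSS f|\le C\,A\,T\,s\,\min(s,T)^2\,.
\label{poisson}
\end{align}
We decompose each integrand by a smooth partition of unity into pieces on which the
distance $s$ to the nearest singular point, $q=0$ or $p=0$, is comparable to a power
of two. The amplitudes $A$ follow from eq.~(\ref{V}), from $\qb=Pq=-Pp$, and from
\begin{align}
\kh\cdot D(q)\kh=p\cdot D(q)p/k^2\,.
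\label{transv}
\end{align}
Summing eq.~(\ref{poisson}) over the pieces gives, up to constants,
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
integrand $f$&\ amplitude $A$&\ bound on $|\SSS f|$\\\hline
$D_0(q)$&\ $s^{-2}$&\ $T^2$\\
$\qb\otimes\qb\,G_0(q)G_0(p)$&\ $\max(s,|k|)^{-2}$&\ $T^2\min(1,T/|k|)$\\
$\kh\cdot D_0(q)\kh\,G_0(p)$&\ $s^{-2}s_+^{-2}$&\ $\min(T,T^2)$\\
$k\cdot D_0(q)k\,[G_0(p)-G_0(k)]$&\ $s^{-1}\max(s,|k|)^{-1}$
&\ $T^2\min(1,\sqrt{T/|k|})$\\
$\qb\otimes\qb\,G_0(q)[G_0(p)-G_0(q)]$\ &\ $|k|\,s^{-2}\max(s,|k|)^{-1}$\
&\ $T|k|\ln(2+T/|k|)$
\end{tabular}
\end{center}
All sums converge absolutely, so the smooth cutoff can be removed. Rows two to four
prove eq.~(\ref{E1}), and row five gives the momentum dependence of $\Pi^\src$ used
in section \ref{sec:5b}.

By eq.~(\ref{free}), replacing $D_0$ or $q\otimes q\,G_0(q)^2$ by its free form
changes it by an integrand with $A=C\kappa s^{-2}\ln(2+s)$. The resulting error is
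$O(\kappa T^2\ln(2+T))=O(\varepsilon T^2)$. Dropping the mass in $I_1$ or $I_2$
corresponds to $A=Cs^{-2}s_+^{-2}$ and costs $O(T)$.

\subsection{The remainder terms}
\label{app:rem}

Let $\Delta$ denote the difference between the values for $x$ and $x'$, divided by
$\|x-x'\|_\nu$. For admissible or clipped propagators at momentum $q$,
\begin{align*}
|\Delta G|\le\frac{C\eta_0\ell^{-\nu}}{q^2|q|_+^2}\,,\qquad
|\Delta D|\le\frac{CZ\ell^{-\nu}}{|q|_+^4}\,,\qquad
|\delta G|\le\frac{CG_0}{|q|_+}\,,\qquad|D|\le\frac{CZ}{|q|_+^2}\,.
\end{align*}
The integrand of $\Delta u^\rem$ is of the form
$\Delta D(q)[\cdots]+D'(q)\Delta G(p)$, and that of $\Delta\Pi^\rem$ is
$\Delta G(q)[\cdots]+\delta G'(q)\Delta G(p)$. The square brackets are those in the
definitions below eq.~(\ref{normal}).

Put $s=\min(|q|,|p|)$. Every power of $\ell$ can be moved from a loop momentum to $k$
at the cost of a factor $L=C(1+|\ln(s_+/r)|)^n$ with fixed $n$. In both
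$r^2\Delta u^\rem$ and $Z\Delta\Pi^\rem$, these powers combine with $\lambda$ to
$a\,\ell^{-\nu}$. For $|k|\ge1$, what remains of the integrands is bounded by $L$ times
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
region&\ $r^2\Delta u^\rem$&\ $Z\Delta\Pi^\rem$\\\hline
$|q|<r/2$\ &\ $r^{-1}s_+^{-3}+r^{-2}s_+^{-2}$\ &\ $r^{-2}s_+^{-2}+r^{-4}$\\
$|p|<r/2$&\ $r^{-4}+r^{-2}s_+^{-2}$&\ $r^{-4}+r^{-2}s_+^{-2}$\\
$s\ge r/2$&\ $r^2s^{-6}$&\ $r\,s^{-5}$
\end{tabular}
\end{center}
The first row uses $|G(p)-G_0(k)|\le C\eta_0s_+/r^3$. The second uses
eq.~(\ref{transv}) and $|\qb|\le s$, and the third uses
$|G(p)+G_0(p)-2\theta(|q|-r)G_0(q)|\le C\eta_0\,r/s^3$.

By eq.~(\ref{shell}), and because $k$ is a Matsubara momentum,
$\int_\beta h(s)\le C\int_0^\infty ds\,s^2(s+T)h(s)$ for $h\ge0$. All entries in the
first two rows are at most $Cr^{-1}s_+^{-3}$. The total is therefore bounded by
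\begin{align*}
C\int_0^{r/2}\!ds\,\frac{(s+T)L}{r\,s_+}+C\int_{r/2}^\infty\!ds\,\frac{r\,(s+T)L}{s^3}
\le C\Big(1+\frac{T(1+t)^{n+1}}{r}\Big)\le C\,(1+\rho\,r^{-1/2})\,.
\end{align*}
For $|k|<1$, both integrands are at most $CL\,s^{-2}s_+^{-3}$, whose integral is
$O(\rho)$. This proves eq.~(\ref{E2}). No smoothness of $x$ was used, so the estimate
also covers functions truncated at $\Lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
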